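# On potentially klt varieties in families and modulo $p$

Claude

*Autonomous unpublished manuscript*

## Introduction

A smooth projective variety $X$ is called *potentially klt* if $-K_X$ is pseudo-effective and its asymptotic base locus has only klt singularities (Definition 1.1). The notion is due to Choi and Park [CP]. It is the natural hypothesis for the anticanonical minimal model program (cf. [CJL], [KL]). In characteristic zero, $X$ is of Fano type if and only if it is potentially klt and $-K_X$ is big [CP].

Two open problems ask whether Fano type can be recognized on special fibers:

(1) If the reductions of $X$ modulo almost all primes are globally $F$-regular, is $X$ of Fano type ([SS])?

(2) If a Zariski dense set of fibers of a complex family is of Fano type, is the generic fiber of Fano type (cf. [CLZ])?

The answer to (1) is affirmative for surfaces ([GT], [HP], [O]) and for Mori dream spaces ([GOST]). For a fixed boundary, the klt condition is detected modulo $p$ by [HW]. The difficulty is that the boundary may change with the fiber.

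We consider the same two problems for potentially klt varieties (Question 1.4). We prove that the answer is affirmative in dimension 2 (Theorem 2.1). Our main result is that it is negative in dimension 3 (Theorems 3.4 and 3.5). We construct a smooth family of rational 3-folds $X_t$, each with a simple normal crossing anticanonical divisor, such that $X_t$ is potentially klt if and only if $t$ is a root of unity. The member $X_2$ is defined over $\mathbb Z[1/6]$ and is not potentially klt in characteristic zero. Nevertheless, its reduction modulo every prime $p\ge5$ underlies a klt Calabi–Yau pair, and has a Frobenius splitting compatible with no proper subvariety.

We do not settle (1) or (2). Our special fibers have $\kappa(-K)=\dim X-1$, so they are not of Fano type.

For $L=-K_X$ big, both problems concern the existence of a klt member of $|L|_{\mathbb Q}$. The main result shows that bigness cannot be dropped. We also show that $-K_X$ cannot be replaced by an arbitrary big divisor (Theorem 4.3).

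The first construction starts from the classical fact that a Halphen pencil exists exactly when a normal bundle is torsion. The second combines the jumping of irrational nef classes, found by Lesieutre [L] and applied to volumes by Pan and Shen [PS], with the projective bundle construction of Cutkosky [C].

## 1. Potentially klt varieties and Frobenius splittings

**Definition 1.1.** Varieties are smooth and projective over an algebraically closed field, and fibers are geometric fibers, unless we say otherwise. We write $a(E)$ for the log discrepancy of a prime divisor $E$ over $X$, and $|L|_{\mathbb Q}$ for the set of effective $\mathbb Q$-divisors $\mathbb Q$-linearly equivalent to $L$.

For $L$ pseudo-effective and $A$ ample, we set, as in [N],
$$\sigma_E(L)=\lim_{\epsilon\to0^+}\ \inf\{\operatorname{ord}_E\Delta\ ;\ \Delta\in|L+\epsilon A|_{\mathbb Q}\}.$$
The variety $X$ is *potentially klt* if $-K_X$ is pseudo-effective and
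$$\inf_E\,\bigl(a(E)-\sigma_E(-K_X)\bigr)>0 .$$

**Remark 1.2.** (1) If $(X,\Delta)$ is klt for some $\Delta\in|-K_X|_{\mathbb Q}$, then $X$ is potentially klt. Indeed, $\sigma_E(-K_X)\le\operatorname{ord}_E\Delta$, and the positive numbers $a(E)-\operatorname{ord}_E\Delta$ have a common denominator.

(2) Let $X$ be a surface and $-K_X=P+N$ a Zariski decomposition. Such decompositions are preserved by pull-back, so $\sigma_E(-K_X)=\operatorname{ord}_EN$. Hence $X$ is potentially klt if and only if $(X,N)$ is klt.

**Definition 1.3.** In characteristic $p>0$, a *Frobenius splitting* is a homomorphism $\phi:F_*\mathcal O_X\to\mathcal O_X$ with $\phi(1)=1$. A subvariety $V$ is *compatible* with $\phi$ if $\phi(F_*\mathcal I_V)\subset\mathcal I_V$. There is an isomorphism ([BK, §1.3])
$$\operatorname{Hom}(F_*\mathcal O_X,\mathcal O_X)\cong H^0(X,(1-p)K_X).$$
If $\phi$ corresponds to the section $s$, we put $\Delta_\phi=\frac1{p-1}\operatorname{div}(s)\in|-K_X|_{\mathbb Q}$.

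**Question 1.4.** Let $X\to T$ be a smooth projective family of varieties, where $T$ is an integral scheme of finite type over $\mathbb Z$ or $\mathbb C$ whose generic point has characteristic zero. Assume that $X_t$ is potentially klt for a Zariski dense set of closed points $t$. Is the generic fiber potentially klt?

We shall verify the conditions on singularities by two elementary criteria.

**Lemma 1.5.** *Let $\Delta=\sum d_iD_i$, where the $D_i$ are distinct smooth prime divisors and $0\le d_i<1$. Assume that $\sum_{D_i\ni x}d_i\le1$ for every $x\in X$.*

*(1) The pair $(X,\Delta)$ is klt.*

*(2) If $\Delta=\Delta_\phi$, then no non-empty proper subvariety is compatible with $\phi$.*

*Proof.* (1) Each pair $(X,D_i)$ is canonical, so $\operatorname{ord}_ED_i<a(E)$ unless $E=D_i$. If $E$ is none of the $D_i$, the assumption at a general point of its center gives $\operatorname{ord}_E\Delta<a(E)$. If $E=D_i$, this inequality reads $d_i<1$.

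(2) Let $V$ be compatible. Let $\mathfrak m=(x_1,\dots,x_r)$ be the maximal ideal at its generic point, where $r=\operatorname{codim}V$. By Fedder's lemma [F], a local equation of $(p-1)\Delta$ belongs to
$$(\mathfrak m^{[p]}:\mathfrak m)=\mathfrak m^{[p]}+\bigl((x_1\cdots x_r)^{p-1}\bigr).$$
Its order is thus at least $p-1$ if $r=1$, and at least $p$ if $r\ge2$. Both cases contradict the assumptions. $\square$

**Lemma 1.6.** *In characteristic $p>0$, let $Z$ be a smooth prime divisor, and let $G$ be an effective $\mathbb Q$-divisor not containing $Z$. Assume that $G$ and $G|_Z$ have multiplicity less than $1$ at every point. Then $(X,(1-\delta)Z+G)$ is locally strongly $F$-regular for every rational $0<\delta\le1$.*

*Proof.* Let $\mathfrak m$ be the maximal ideal of a closed point $x$. Let $z$ and $g$ be local equations of $Z$ and of an integral multiple $nG$. By the Fedder type criterion of [HW], it suffices to show, for each non-zero $c\in\mathcal O_{X,x}$, that
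$$c\,z^{\lceil(1-\delta)q\rceil}g^{\lceil q/n\rceil}\notin\mathfrak m^{[q]}\qquad(q=p^e\gg0).$$
If $x\notin Z$, this element has order less than $q$. If $x\in Z$, it has the form $z^kh$, where $k<q$ and $h|_Z$ has order less than $q$. In both cases it lies outside $\mathfrak m^{[q]}$. $\square$

## 2. The case of dimension 2

On a surface, the failure of the potentially klt condition is witnessed by finitely many curves, and these can be specialized.

**Theorem 2.1.** *Question 1.4 has an affirmative answer if the fibers have dimension 2.*

*Proof.* Assume that the generic fiber $X_\eta$ is not potentially klt. We show that the same holds for all fibers over a dense open subset. We may shrink $T$ and replace it by a finite cover.

If $-K_{X_\eta}$ is not pseudo-effective, it has negative degree against an ample divisor. This persists over an open subset.

Otherwise, let $-K_{X_\eta}=P+N$ be the Zariski decomposition, so that $(X_\eta,N)$ is not klt. We spread out the components of $N$ and a log resolution. We may then assume that, for every $t$, the pair $(X_t,N_t)$ is not klt, and that the components of $N_t$ have negative definite intersection matrix and are orthogonal to $-K_{X_t}-N_t$.

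Suppose that $-K_{X_t}$ is pseudo-effective, with Zariski decomposition $P'+N'$. Write $N'-N_t=G_+-G_-$, where the $G_\pm$ are effective without common components. Since $G_-$ is supported on $N_t$, we have
$$(G_+-G_-)\cdot G_-=-P'\cdot G_-\le0 .$$
Thus $G_-^2\ge0$, and $G_-=0$. Hence $N'\ge N_t$, and $X_t$ is not potentially klt by Remark 1.2 (2). $\square$

## 3. Three-folds over Halphen surfaces

In this section, we put
$$T=\operatorname{Spec}\mathbb Z\Bigl[\tfrac16,\ t,\ \tfrac1{t(t^2-1)}\Bigr].$$
A geometric point of $T$ is an element $t\ne0,\pm1$ of an algebraically closed field of characteristic different from $2$ and $3$.

**Definition 3.1.** Let $Y_t$ be the blow-up of $\mathbb P^2$ at the nine distinct points
$$(0:1:-a),\qquad(-b:0:1),\qquad(1:-c:0),$$
where
$$a\in\{1,-1,2\},\qquad b\in\{1,-1,\tfrac12\},\qquad c\in\{1,-1,-t\}.$$
The product of these nine numbers is $t$.

Let $D$ and $C$ be the strict transforms of $\{xyz=0\}$ and $\{x+y+z=0\}$. Then $D\sim-K_{Y_t}$ is a cycle of three $(-2)$-curves, so it is nef with $D^2=0$. The curve $C$ is a $(-2)$-curve disjoint from $D$.

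Let $u$ be the coordinate of $\mathbb P^1$, and let
$$\pi:X_t\to Y_t\times\mathbb P^1$$
be the blow-up along $C\times\{0\}$, with exceptional divisor $E$. We denote by $S$ the strict transform of $Y_t\times\{0\}$, by $H$ the class of a fiber of $X_t\to\mathbb P^1$, and by $\tilde D$ the pull-back of $D$. Then
$$S\sim H-E,\qquad -K_{X_t}\sim\tilde D+2H-E\sim\tilde D+H+S .$$
Under the isomorphism $S\cong Y_t$, we have $S|_S\sim-C$ and $(\tilde D+H)|_S\sim D$.

The $X_t$ form a smooth projective family of rational 3-folds over $T$. The divisor $\tilde D+S+\{u=\infty\}$ is anticanonical and has simple normal crossings.

The next lemma is classical, and we include the proof.

**Lemma 3.2.** *(1) If $t$ is not a root of unity, then $h^0(Y_t,kD)=1$ for all $k\ge0$.*

*(2) If $t$ has finite order $m$, then there is a morphism $w:Y_t\to\mathbb P^1$ such that $w^*(\infty)=mD$ and $w(C)=0$.*

*Proof.* We identify $D$ with the triangle. The sheaf $\mathcal O_D(kD)$ is trivial if and only if some section of $\mathcal O(3k)$ on the triangle vanishes exactly at the nine points, each to order $k$. On the three sides, such a section has the form
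$$\lambda_1\prod_a(z+ay)^k,\qquad\lambda_2\prod_b(x+bz)^k,\qquad\lambda_3\prod_c(y+cx)^k,$$
with $\lambda_i\neq0$. The conditions at the vertices are
$$\lambda_1=\lambda_2\prod b^k,\qquad\lambda_2=\lambda_3\prod c^k,\qquad\lambda_3=\lambda_1\prod a^k .$$
They are solvable if and only if $t^k=1$.

If $t^k\ne1$, then $\mathcal O_D(kD)$ is non-trivial of multidegree zero, so its $H^0$ and $H^1$ vanish. From $H^1(\mathcal O_{Y_t})=0$ and the sequences
$$0\to\mathcal O((k-1)D)\to\mathcal O(kD)\to\mathcal O_D(kD)\to0,$$
we obtain $h^0(kD)=1$ and $h^1(kD)=0$ as long as $k$ is less than the order of $t$. This proves (1).

For $k=m$, the nowhere vanishing section on $D$ lifts to $Y_t$. So $|mD|$ is a free pencil having $mD$ as a fiber. The curve $C$ is disjoint from $D$, hence lies in another fiber. This proves (2). $\square$

**Lemma 3.3.** *If $t$ is not a root of unity, then $D-\delta C$ is not pseudo-effective for any $\delta>0$.*

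*Proof.* Suppose that it is pseudo-effective. After decreasing $\delta$, we may assume that $\delta$ is rational. Let $D-\delta C=P+N$ be the Zariski decomposition.

Since $D$ is nef and $D^2=D\cdot C=0$, we have $D\cdot P=0$. The Hodge index theorem gives $P\equiv\lambda D$ with $\lambda\in\mathbb Q$. Since $Y_t$ is rational, it follows that
$$(1-\lambda)D\sim_{\mathbb Q}N+\delta C,$$
and in particular $\lambda<1$. Thus some $|kD|$ has a member containing $C$. This contradicts Lemma 3.2 (1). $\square$

**Theorem 3.4.** *The 3-fold $X_t$ is potentially klt if and only if $t$ is a root of unity. More precisely:*

*(1) If $t$ is not a root of unity, then $\sigma_S(-K_{X_t})=1=a(S)$.*

*(2) If $t$ is a root of unity, then $(X_t,\Delta)$ is klt for some $\Delta\in|-K_{X_t}|_{\mathbb Q}$, and $\kappa(-K_{X_t})=2$.*

*Proof.* (1) Put $\sigma=\sigma_S(-K_{X_t})$. The anticanonical divisor in Definition 3.1 shows that $\sigma\le1$. Suppose that $\sigma<\gamma<1$.

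Let $A$ be ample. For each rational $\epsilon>0$, there is a member $\Delta_\epsilon\in|-K_{X_t}+\epsilon A|_{\mathbb Q}$ whose coefficient $\gamma_\epsilon$ along $S$ is less than $\gamma$. The divisor
$$(\Delta_\epsilon-\gamma_\epsilon S)|_S+(\gamma-\gamma_\epsilon)C\ \sim_{\mathbb Q}\ D-(1-\gamma)C+\epsilon A|_S$$
is effective. Letting $\epsilon\to0$, we find that $D-(1-\gamma)C$ is pseudo-effective, contrary to Lemma 3.3.

(2) Let $m\ge3$ be the order of $t$. The graph $\{u=w\}$ of the morphism in Lemma 3.2 (2) is a smooth divisor on $Y_t\times\mathbb P^1$ containing $C\times\{0\}$. Its strict transform $R$ is therefore smooth, and
$$R\sim m\tilde D+H-E .$$
Let $H_1,H_2$ be two distinct fibers of $X_t\to\mathbb P^1$ over points other than $0$, and put
$$\Delta=\frac1mR+\Bigl(1-\frac1m\Bigr)S+\frac12(H_1+H_2).\tag{$*$}$$
Then $\Delta\sim_{\mathbb Q}\tilde D+2H-E\sim-K_{X_t}$.

The divisors $S,H_1,H_2$ are pairwise disjoint. So the coefficients of the components through any point have sum at most $1$, and the pair is klt by Lemma 1.5.

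The divisors $R$ and $H_1$ move in the pencils given by the algebraically independent functions $w/u$ and $u$. Hence $\kappa(-K_{X_t})\ge2$. On the other hand, $-K_{X_t}+E\sim\tilde D+2H$ is nef with cube zero, so $-K_{X_t}$ is not big. $\square$

Over a prime field, the boundary $(*)$ comes from a splitting.

**Theorem 3.5.** *Let $p\ge5$ and $t\in\mathbb F_p\setminus\{0,\pm1\}$. Then $X_t$ has a Frobenius splitting over $\bar{\mathbb F}_p$ which is compatible with no non-empty proper subvariety.*

*Proof.* The order $m$ of $t$ divides $p-1$. Put $r=(p-1)/m$.

In the affine coordinates $x,y$ given by $z=1$, let
$$\theta=\frac{dx}x\wedge\frac{dy}y\wedge\frac{du}u,$$
and write $H_\infty=\{u=\infty\}$. On $X_t$ we have
$$\operatorname{div}(\theta)=-(\tilde D+S+H_\infty),\qquad\operatorname{div}(1-w/u)=R-m\tilde D-S .$$
For $\lambda\in\bar{\mathbb F}_p^{\,*}$, set
$$f_\lambda=(1-w/u)^r\,(1-\lambda u^2)^{(p-1)/2}.$$
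The divisor of $f_\lambda\theta^{1-p}$ is $(p-1)\Delta$, where $\Delta$ is given by $(*)$ with $H_1+H_2=\{\lambda u^2=1\}$. Thus $f_\lambda\theta^{1-p}$ defines a homomorphism $\phi_\lambda:F_*\mathcal O_{X_t}\to\mathcal O_{X_t}$.

We claim that $\phi_\lambda(1)\ne0$ for general $\lambda$. The rational section $\theta^{1-p}$ corresponds to the standard splitting $\psi$ of the function field. It sends a monomial in $x,y,u$ to its $p$-th root if all exponents are divisible by $p$, and to $0$ otherwise. We have $\phi_\lambda(1)=\psi(f_\lambda)$.

The exponents of $u$ in $f_\lambda$ lie between $-r$ and $p-1$, so only the coefficient of $u^0$ contributes. This coefficient is $\sum_ie_i\lambda^iw^{2i}$, where $e_i\in\mathbb F_p$ and $e_0=1$. Therefore
$$\phi_\lambda(1)=1+\sum_{i\ge1}e_i\,\lambda^{i/p}\,\psi(w^{2i}).$$
This is a polynomial in $\lambda^{1/p}$ with constant term $1$, which proves the claim.

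The function $\phi_\lambda(1)$ is regular on $X_t$, hence constant. So a scalar multiple of $\phi_\lambda$ is a splitting, and Lemma 1.5 (2) applies. $\square$

**Corollary 3.6.** *(1) For every $n\ge3$, there is a smooth family of rational $n$-folds over $\mathbb C\setminus\{0,\pm1\}$ whose potentially klt fibers are exactly those over the roots of unity. These fibers have $\kappa(-K)=n-1$. In particular, being potentially klt is not a constructible condition.*

*(2) There is a smooth projective rational 3-fold over $\mathbb Z[1/6]$ which is not potentially klt in characteristic zero, but whose reduction modulo every prime $p\ge5$ is potentially klt and has a Frobenius splitting with no proper compatible subvariety.*

*Proof.* (1) Take $X_t\times\mathbb P^{n-3}$. If $t$ is a root of unity, we add to $(*)$ the pull-back of a klt member of $|-K_{\mathbb P^{n-3}}|_{\mathbb Q}$. Otherwise, the proof of Theorem 3.4 (1) applies to $S\times\mathbb P^{n-3}$.

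(2) Take $t=2$. $\square$

**Remark 3.7.** (1) The surfaces $Y_t$ already show that the existence of a klt anticanonical boundary is not constructible. However, all of them are potentially klt, because $D$ is nef. The blow-up along $C\times\{0\}$ turns the jump of $h^0(kD)$ into a jump of the numerical invariant $\sigma_S$.

(2) Over $\mathbb C$, the positive numbers $1-\sigma_S(-K_{X_t})$ tend to $0$ as the order of $t$ grows. Indeed, fix $\delta>0$. By Lemma 3.3, $D-\delta C$ has negative degree against an ample divisor on the generic fiber, hence on all but finitely many fibers. On these fibers, the proof of Theorem 3.4 (1) gives $\sigma_S\ge1-\delta$.

## 4. Big divisors

We now replace $-K_X$ by a big $\mathbb Q$-divisor. The notation of this section is independent of that of §3.

Take a plane cubic over $\mathbb Q$ with a split node. We identify its smooth locus with $\mathbb G_m$, so that three points are collinear if and only if their product is $1$. Let $t_2,\dots,t_{10}$ be distinct prime numbers, and put $t_1=(t_2t_3)^{-1}$.

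Let $Y$ be the blow-up of $\mathbb P^2$ at these ten points, with exceptional curves $E_i$. Let $\ell$ be the class of a line, and let $D\sim-K_Y$ be the strict transform of the cubic. Put
$$C=\ell-E_1-E_2-E_3,\qquad h=-3K_Y+E_4+2E_5 .$$
Since $K_Y^2=-1$, we have
$$h^2=4,\qquad C^2=-2,\qquad h\cdot C=h\cdot K_Y=C\cdot K_Y=0 .$$
A subscript $p$ denotes the reduction modulo a large prime.

**Lemma 4.1.** *In characteristic zero, the class $\xi=h-\sqrt2\,C$ is nef.*

*Proof.* We have $\xi^2=0$ and $\xi\cdot\ell>0$, so $\xi$ is non-negative on the closed positive cone. Also $\xi\cdot D=0$. By adjunction, every other irreducible curve $\Gamma$ with $\Gamma^2<0$ is a $(-1)$-curve or a $(-2)$-curve.

If $\Gamma$ is a $(-1)$-curve, then $(\Gamma-K_Y)^2=0$ and $(\Gamma-K_Y)\cdot\ell>0$. Hence $\xi\cdot\Gamma=\xi\cdot(\Gamma-K_Y)\ge0$.

If $\Gamma\sim d\ell-\sum m_iE_i$ is a $(-2)$-curve, then it is disjoint from $D$. So $\sum m_i=3d$ and $\prod t_i^{m_i}=1$. By the choice of the $t_i$, this forces $\Gamma\sim dC$, and then $d=1$. Thus $\xi\cdot\Gamma=2\sqrt2>0$. $\square$

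**Lemma 4.2.** *For every large prime $p$, there is $\rho>\sqrt2$ such that $h-sC$ is big on $Y_p$ for $0\le s<\rho$.*

*Proof.* On $Y_p$, the restriction $C|_D$ is trivial, and $h|_D\in\operatorname{Pic}^0(D)(\mathbb F_p)=\mathbb F_p^*$ is killed by $p-1$. By Pell's equation, there are positive integers $x,y$ with $x^2-2y^2=1$ and $(p-1)\mid y$.

Put $\alpha=yh-xC$. Then
$$\alpha^2=-2,\qquad\alpha\cdot K_{Y_p}=0,\qquad\alpha\cdot\ell=9y-x>0,\qquad\mathcal O_D(\alpha)\cong\mathcal O_D .$$
By Serre duality, $H^2(\alpha)=H^2(\alpha-D)=0$. Hence $H^1(\alpha)$ surjects onto $H^1(\mathcal O_D)\neq0$. Since $\chi(\alpha)=0$, the class $\alpha$ is effective.

The class $h$ is big, because $h^2>0$ and $h\cdot\ell>0$. So we can take $\rho=x/y$. $\square$

**Theorem 4.3.** *There are a smooth projective rational 6-fold $X$ over $\mathbb Q$, a smooth prime divisor $Z$ and a big $\mathbb Q$-divisor $L$ on $X$ with the following properties.*

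*(1) In characteristic zero, every $\Delta\in|L|_{\mathbb Q}$ satisfies $\Delta\ge Z$.*

*(2) For every large prime $p$, there is $\Delta_p\in|L_p|_{\mathbb Q}$ such that $(X_p,\Delta_p)$ is locally strongly $F$-regular.*

*Proof.* On $W=Y\times Y$, put
$$M_s=\mathrm{pr}_1^*(h-sC)+\mathrm{pr}_2^*(sh-2C)=(2-s)M_1+(s-1)M_2 .$$
This class is big if and only if both $h-sC$ and $sh-2C$ are big. We have
$$\xi\cdot(h-sC)=2\sqrt2\,(\sqrt2-s),\qquad\xi\cdot(sh-2C)=4(s-\sqrt2).$$
By Lemma 4.1, no $M_s$ is big in characteristic zero. By Lemma 4.2, $M_s$ is big on $W_p$ for $2/\rho<s<\rho$.

Let $A$ be an ample divisor on $W$, and let
$$X=\mathbb P_W\bigl(\mathcal O(M_1)\oplus\mathcal O(M_2)\oplus\mathcal O(A)\bigr),$$
with tautological class $\tau$. Let $Z\in|\tau-A|$ be the divisor defined by the third summand. The class $\tau$ is big, since $(n+1)\tau\sim(\tau+nA)+nZ$ and $\tau+nA$ is ample for large $n$.

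We put $L=Z+\eta\tau$, where the rational number $0<\eta<1$ will be fixed below. This divisor is big. For sufficiently divisible $k$, we have
$$H^0(X,kL)=\bigoplus_{i+j+l=k(1+\eta)}H^0\bigl(W,\ iM_1+jM_2+(l-k)A\bigr),$$
where $i,j,l\ge0$. The non-zero sections in the summand $(i,j,l)$ vanish along $Z$ to order exactly $l$.

If a summand with $l<k$ is non-zero, then $iM_1+jM_2$ is big. This class is a positive multiple of some $M_s$, so this cannot happen in characteristic zero. Hence (1) holds.

In characteristic $p$, choose a rational $s\in(1,2)$ such that $M_s$ is big. Then choose a rational $0<\delta\le\eta$ such that $(\eta+\delta)M_s-\delta A$ is big. For sufficiently divisible $k$, some summand with $l=k(1-\delta)$ is non-zero. We obtain
$$\Delta_p=(1-\delta)Z_p+G\in|L_p|_{\mathbb Q},\qquad G\sim_{\mathbb Q}\eta\tau+\delta Z_p,$$
where $G$ is effective and does not contain $Z_p$.

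Fix a very ample divisor $B$ on $X$. It remains very ample modulo large primes. The multiplicities of $G$ and $G|_{Z_p}$ at any point are bounded by $G\cdot B^5$ and $G\cdot Z_p\cdot B^4$, respectively. Since $\delta\le\eta$, both numbers are at most $c\eta$ for a constant $c$ independent of $p$ and $\eta$. We fix $\eta$ with $c\eta<1$. Then (2) follows from Lemma 1.6. $\square$

**Remark 4.4.** Consider the assertion that $|L|_{\mathbb Q}$ has a klt member whenever almost all of its reductions have a strongly $F$-regular member. By Theorems 3.4 and 3.5, it fails for $L=-K_X$ of Iitaka dimension $\dim X-1$ modulo $p$. By Theorem 4.3, it fails for big $L$. The case where $L=-K_X$ is big remains open.
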